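\documentclass[letterpaper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}

\title{The $5/6$ bound for quasi-line and claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cranston and Rabern proved that the line graph of any multigraph satisfies $\chi\leq\max\{\omega,(5\Delta+8)/6\}$, and conjectured that every quasi-line graph does too. We prove their conjecture as a consequence of a theorem on all claw-free graphs: if $k\geq(5\Delta+3)/6$, then a claw-free graph is $k$-colourable precisely if each of its closed neighbourhoods is. The threshold is best possible for every $k\geq 2$, and the colouring can be found in polynomial time. Our proof uses neither the structure theorem for claw-free graphs nor the result for line graphs.
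\end{abstract}

\section{Colouring claw-free and quasi-line graphs}

Brooks' theorem \cite{brooks} says that for $k\geq 3$, a graph with maximum degree $\Delta\leq k$ is $k$-colourable unless it contains $K_{k+1}$. With this many colours, then, the only obstruction lies inside the closed neighbourhood of a vertex. How far below $\Delta$ can we take $k$ before other obstructions appear? For general graphs of large maximum degree, Molloy and Reed \cite{molloyreed} showed that the answer is about $\sqrt\Delta$. For line graphs of multigraphs it is about $\Delta/6$. What happens for quasi-line and claw-free graphs, which lie between these two classes?

The following bounds on the chromatic number $\chi$, in terms of $\Delta$ and the clique number $\omega$, bear on this question.
\begin{enumerate}
\item Every claw-free graph satisfies $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$ (Reed's conjecture for claw-free graphs) \cite{kingreed}.
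\item Every claw-free graph with $\Delta\geq 9$ satisfies $\chi\leq\max\{\omega,\Delta-1\}$ (the conjecture of Borodin and Kostochka \cite{bk} for claw-free graphs) \cite{crclaw}.
\item Every line graph of a multigraph satisfies $\chi\leq\max\{\omega,\frac18(7\Delta+10)\}$ \cite{rabern}.
\item Every line graph of a multigraph satisfies $\chi\leq\max\{\omega,\frac16(5\Delta+8)\}$, and this is best possible \cite{crfans}.
\end{enumerate}
The first two results rest on the structure theory of Chudnovsky and Seymour \cite{cs}, and the last two on edge-colouring techniques. Having proved the fourth, Cranston and Rabern \cite{crfans} conjectured that it holds for all quasi-line graphs. The first result confirms this when $\omega\leq\frac23(\Delta+1)$, but for larger $\omega$ it can miss the conjectured bound by an amount linear in $\Delta$.

The bound cannot hold for all claw-free graphs as it stands, since the join of $K_t$ and $C_5$ has $\omega=t+2$, $\chi=t+3$ and $\Delta=t+4$. But this graph is a single closed neighbourhood. Our main result says that in the range of the conjecture, closed neighbourhoods account for every obstruction. Definitions are collected in Section \ref{sec:defs}.

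\begin{theorem}\label{thm:main}
Let $G$ be a claw-free graph and let $k\geq\frac16(5\Delta(G)+3)$ be an integer. If $G[N[v]]$ is $k$-colourable for every vertex $v$, then $G$ is $k$-colourable, and we can find a $k$-colouring in polynomial time.
\end{theorem}

Two consequences can be stated in terms of $\omega$ and $\Delta$ alone. The first is the conjecture of Cranston and Rabern.

\begin{corollary}\label{cor:ql}
Every quasi-line graph satisfies $\chi\leq\max\{\omega,\frac16(5\Delta+8)\}$.
\end{corollary}

\begin{corollary}\label{cor:cf}
Every claw-free graph satisfies $\chi\leq\max\{\omega,\frac12(\Delta+\omega),\frac16(5\Delta+8)\}$.
\end{corollary}

These corollaries imply results 2, 3 and 4 above, none of which we use. Corollary \ref{cor:cf} also improves result 1 by one colour whenever its middle term is the largest.

Several of our tools are old. Moving an uncoloured vertex by means of Kempe changes is familiar from proofs of Brooks' theorem (see \cite{crbrooks}). In the setting of edge colouring, Cranston and Rabern \cite{crfans} also study the odd cycle formed by an uncoloured edge and a two-coloured path. Our grouping of large cliques follows an idea of Kostochka \cite{kostochka}. The main new ingredient is Lemma \ref{lem:five}, which describes how a single further colour can meet such a cycle.

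In Section \ref{sec:holes} we use this lemma to show that a colouring of $G-v$ leads either to a colouring of $G$ or to a large clique containing $v$. In Section \ref{sec:clusterings} we colour the graphs that are covered by large cliques, prove the results above, and describe the algorithm. Section \ref{sec:conclusion} shows that the threshold in Theorem \ref{thm:main} is exact.

\subsection{Definitions and graphs of stability number two}\label{sec:defs}

All graphs from here on are finite and simple. We write $N(v)$ for the neighbourhood of $v$ and $N[v]$ for $N(v)\cup\{v\}$. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ that have a neighbour in $S$. A vertex or set disjoint from $S$ is {\em complete} to $S$ if all possible edges between it and $S$ are present. A {\em hole} is an induced cycle of length at least four, and we identify a hole with its vertex set. We use $\alpha(G)$ and $\nu(G)$ for the maximum sizes of a stable set and a matching in $G$, and $\overline G$ for the complement of $G$.

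A {\em claw at $v$} consists of $v$ and three pairwise nonadjacent neighbours of $v$. A graph is {\em claw-free} if it has no claw, and {\em quasi-line} if every neighbourhood is the union of two cliques. Quasi-line graphs are claw-free, and line graphs of multigraphs are quasi-line.

If $\alpha(J)\leq 2$, then the colour classes of size two in a colouring of $J$ form a matching in $\overline J$. Hence $\chi(J)=|V(J)|-\nu(\overline J)$, and we can colour $J$ optimally in polynomial time \cite{edmonds}. This applies to every closed neighbourhood in a claw-free graph.

Besides the theorems of Hall and K\H{o}nig, we need Gallai's lemma (see \cite[Section 3.1]{lp}): if $H$ is a connected graph and $\nu(H-v)=\nu(H)$ for every vertex $v$, then $\nu(H)=\frac12(|V(H)|-1)$. It has the following well-known consequence.

\begin{proposition}\label{prop:gallai}
Let $J$ be a graph on $n$ vertices such that $\alpha(J)\leq 2$ and $\chi(J-v)<\chi(J)$ for every vertex $v$. If $\overline J$ has $c$ components, then $\chi(J)=\frac12(n+c)$. Moreover each component of $\overline J$ has either one vertex or at least five.
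\end{proposition}

\begin{proof}
The hypothesis gives $\nu(\overline J-v)=\nu(\overline J)$ for every $v$, so Gallai's lemma applies to each component of $\overline J$. Thus every component has odd order and $\nu(\overline J)=\frac12(n-c)$. Since $\overline J$ has no triangle, a component of order three would be a path, and deleting its middle vertex would decrease $\nu$.
\end{proof}

\section{Near-colourings and Kempe holes}\label{sec:holes}

Fix integers $s\geq 0$ and $k$ with
\[
k\geq 5s+3.
\]
When $s=\Delta-k$, this is exactly the inequality in Theorem \ref{thm:main}. We call a graph {\em admissible} if it is claw-free and has maximum degree at most $k+s$. By a {\em colouring} we now mean a proper colouring with colours from $\{1,\ldots,k\}$. A clique is {\em big} if it has at least $k-s+1$ vertices; note that $k-s+1\geq 4s+4$.

Throughout this section $G$ is an admissible graph with no colouring. A {\em near-colouring at $v$} is a colouring of $G-v$. In a near-colouring at $v$, each colour appears on $N(v)$ at least once, since otherwise we could colour $v$. It appears at most twice, since there is no claw at $v$. We call a neighbour of $v$ {\em single} if its colour appears only once on $N(v)$. The bound on the degree of $v$ gives the following.

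\begin{observation}\label{obs:single}
In a near-colouring at $v$, at most $s$ colours appear twice on $N(v)$, and $v$ has at least $k-s$ single neighbours.
\end{observation}

If the single neighbours are pairwise adjacent, they form a big clique with $v$. We will show that otherwise $v$ lies on a special kind of hole.

A {\em Kempe hole} is a pair $(C,\psi)$, where $C$ is an odd hole and $\psi$ is a colouring of $G-C$ in which two specified colours, the {\em reserved} colours, do not appear on $N(C)$. We say that a colour is {\em repeated} at $x\in C$ if $x$ has two neighbours of that colour under $\psi$. For any $x\in C$ we can colour the path $C-x$ with the reserved colours and obtain a near-colouring at $x$. Therefore:

\begin{observation}\label{obs:sees}
If $(C,\psi)$ is a Kempe hole and $x\in C$, then $x$ has a neighbour of every unreserved colour, and at most $s$ colours are repeated at $x$.
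\end{observation}

The absence of claws also restricts how a vertex can attach to a hole.

\begin{observation}\label{obs:attach}
Let $C$ be a hole and let $z\notin C$. If $z$ is adjacent to $x\in C$, then $z$ is adjacent to a neighbour of $x$ on $C$. If $z$ has nonadjacent neighbours $a,b\in C$, then $N(z)\subseteq N[a]\cup N[b]\subseteq C\cup N(C)$.
\end{observation}

In a partial colouring, a {\em $\gamma\delta$-chain} is a component of the subgraph induced by the vertices coloured $\gamma$ or $\delta$. Since $G$ is claw-free, every chain is a path or a cycle. Interchanging the two colours on a chain leaves the partial colouring proper.

\begin{lemma}\label{lem:hole}
Let $\varphi$ be a near-colouring at $v$, and let $u$ and $w$ be nonadjacent single neighbours of $v$, with colours $\gamma$ and $\delta$. Then $u,v,w$ are consecutive vertices of an odd hole $C$ such that $C-v$ is a $\gamma\delta$-chain. Together with the restriction of $\varphi$ to $G-C$, it forms a Kempe hole with reserved colours $\gamma$ and $\delta$.
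\end{lemma}

\begin{proof}
Let $P$ be the $\gamma\delta$-chain containing $u$. It contains $w$, for otherwise we could interchange its colours and give $v$ the colour $\gamma$. The neighbours of $u$ coloured $\delta$ are distinct from $w$, and hence nonadjacent to $v$. As there is no claw at $u$, there is only one of them. So $u$ is an end of $P$, and likewise so is $w$. Thus $P$ is an induced path of even order at least four, and $v$ has no neighbour in its interior. Finally, a vertex outside $P$ coloured $\gamma$ or $\delta$ has no neighbour in $P$ because $P$ is a chain, and is nonadjacent to $v$ because $u$ and $w$ are single.
\end{proof}

A {\em centre} of a hole $C$ is a vertex complete to $C$. The next lemma is the source of the ratio $5/6$: unless a colour appears on a centre, it contributes at least six to the total degree of any five consecutive vertices of a Kempe hole.

\begin{lemma}\label{lem:five}
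Let $(C,\psi)$ be a Kempe hole, let $x_1,\ldots,x_5$ be consecutive vertices of $C$, and let $\gamma$ be an unreserved colour that is repeated at none of them. Then $|C|=5$, exactly one vertex of $N(C)$ has colour $\gamma$, and this vertex is a centre of $C$.
\end{lemma}

\begin{proof}
Assume the reserved colours are $1$ and $2$, and extend the numbering cyclically around $C$. Let $y$ be the neighbour of $x_3$ coloured $\gamma$. By Observation \ref{obs:attach} and symmetry, we may assume that $y$ is adjacent to $x_2$.

We first claim that $y$ is adjacent to $x_1$ or $x_4$. Suppose not. The path $C-\{x_2,x_3\}$ has odd order, so we can colour it with $1$ and $2$ in such a way that both $x_1$ and $x_4$ receive $1$. The only neighbours of $x_2$ with a colour in $\{1,2,\gamma\}$ are now $x_1$ and $y$, and the only such neighbours of $x_3$ are $x_4$ and $y$. In particular, the neighbours of $x_1$ coloured $\gamma$ are nonadjacent to $x_2$. Since there is no claw at $x_1$, there is at most one of them. For the same reason $x_4$ has at most one neighbour coloured $\gamma$, and $y$ has at most one neighbour coloured $1$.

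So each of $x_1$, $x_4$ and $y$ is an end of its $1\gamma$-chain. As in the proof of Vizing's theorem, no chain can contain all three. Interchange the colours on the chain containing $y$, so that $y$ receives $1$. If $x_4$ still has colour $1$, give $x_3$ the colour $\gamma$ and $x_2$ the colour $2$. Otherwise $x_1$ still has colour $1$, and we give $x_2$ the colour $\gamma$ and $x_3$ the colour $2$. Either way we have coloured $G$. This contradiction proves the claim.

Next we claim that if $3\leq j\leq 5$ and $y$ is adjacent to $x_{j-2}$ and $x_j$, then $y$ is adjacent to $x_{j-3}$ and $x_{j+1}$. By symmetry, suppose $y$ is not adjacent to $x_{j+1}$. By Observation \ref{obs:attach}, the neighbours of $y$ on $C$ are among $x_{j-3},\ldots,x_j$, and no neighbour of $y$ outside $C$ has colour $1$ under $\psi$. Starting from $\psi$, recolour $y$ with $1$. Give $x_{j-2}$ and $x_j$ the colour $\gamma$, which is possible because $\gamma$ was not repeated at either. Give $x_{j-1}$ the colour $2$, and colour the remaining path of $C$ with $1$ and $2$ so that $x_{j-3}$ receives $2$. Again we have coloured $G$, and the claim follows.

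By the first claim, $y$ is adjacent to three consecutive vertices among $x_1,\ldots,x_5$. By the second, it is adjacent to all five. Since $x_1,x_3,x_5$ do not give a claw at $y$, the vertices $x_1$ and $x_5$ are adjacent. So $|C|=5$ and $y$ is a centre. As $\gamma$ is not repeated, no other vertex of $N(C)$ has this colour.
\end{proof}

In a quasi-line graph a hole of length five has no centre, and the first paragraph of the next proof shows that Kempe holes do not exist at all. In a claw-free graph they may exist, but only alongside a large clique of centres.

\begin{lemma}\label{lem:centres}
If $(C,\psi)$ is a Kempe hole, then some clique of size at least $k-s$ is complete to $C$.
\end{lemma}

\begin{proof}
Assume the reserved colours are $1$ and $2$. At most $5s$ colours are repeated at one or more of five given consecutive vertices of $C$, and there are $k-2>5s$ unreserved colours. So Lemma \ref{lem:five} applies to some colour. Therefore $|C|=5$ and $C$ has a centre.

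Call an unreserved colour {\em pure} if it is repeated at no vertex of $C$. By Lemma \ref{lem:five}, each pure colour appears on exactly one vertex of $N(C)$, which is a centre. Let $Y$ be the set of these centres; we have seen that $Y\neq\emptyset$. We will use the following fact twice:
\begin{equation}\label{eq:inner}
\text{if $z\notin C$ is adjacent to a centre of $C$, then $N(z)\subseteq C\cup N(C)$.}
\end{equation}
Indeed, there is no claw at the centre, so the nonneighbours of $z$ in $C$ form a clique. Hence $z$ has at least three neighbours in $C$, two of which are nonadjacent, and Observation \ref{obs:attach} applies.

Fix a vertex $v\in C$. For $y\in Y$, we obtain a near-colouring $\varphi_y$ at $y$ from $\psi$ by uncolouring $y$, giving its colour to $v$, and colouring $C-v$ with $1$ and $2$.

We claim that in $\varphi_y$, every single neighbour $z\neq v$ of $y$ is a centre of $C$. Let $\gamma=\psi(y)$. The colours $1$ and $2$ appear twice on $N(y)$, and $\gamma$ appears on $v$. So the colour of $z$ is not in $\{1,2,\gamma\}$, and $z\notin C$. Suppose $z$ is nonadjacent to some $x\in C$. By (\ref{eq:inner}) and the purity of $\gamma$, no neighbour of $z$ or $x$ other than $y$ has colour $\gamma$ under $\psi$. Starting from $\psi$, give $y$ the colour of $z$, give $z$ and $x$ the colour $\gamma$, and colour $C-x$ with $1$ and $2$. This is a colouring of $G$, and the contradiction proves the claim.

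We can now show that $Y$ is large. Apply the claim to any one $y\in Y$. Together with Observation \ref{obs:single}, it shows that all but at most $s$ of the unreserved colours appear on a centre under $\psi$. If such a colour is not pure, then it appears on a second vertex of $N(C)$. That vertex has at least two neighbours in $C$, so the colour is repeated at two or more vertices. If $m$ unreserved colours are not pure, counting repetitions therefore gives $2m-s\leq 5s$. Thus
\[
|Y|=k-2-m\geq k-2-3s\geq 2s+1.
\]

Call $y\in Y$ {\em bad} if it has two nonadjacent single neighbours $u$ and $w$ in $\varphi_y$. We will show that at most $2s$ vertices are bad. Given such $y$, $u$ and $w$, the claim tells us that neither $u$ nor $w$ is $v$, and that both are centres. Let $\delta=\psi(u)$ and $\epsilon=\psi(w)$, and note that neither colour is in $\{1,2,\psi(y)\}$. Lemma \ref{lem:hole}, applied to $\varphi_y$, gives a Kempe hole $C'$ through $u,y,w$ with reserved colours $\delta$ and $\epsilon$. It is disjoint from $C$. Let $z_y$ be the neighbour of $u$ on $C'$ other than $y$. Then $z_y$ has colour $\epsilon$, is distinct from $w$, and is nonadjacent to $y$.

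By Observation \ref{obs:sees} applied to $C'$, the vertex $z_y$ has a neighbour of each colour other than $\delta$ and $\epsilon$ under $\varphi_y$. By (\ref{eq:inner}), these neighbours lie in $C\cup N(C)$. The only vertex of this set to which $\varphi_y$ gives the colour $\psi(y)$ is $v$. So $z_y$ is adjacent to $v$. As $w$ is also adjacent to $v$, the colour $\epsilon$ is repeated at $v$ in $(C,\psi)$, and by symmetry so is $\delta$. In particular neither colour is pure. For each $y'\in Y\setminus\{y\}$, then, $z_y$ has a neighbour coloured $\psi(y')$, and this neighbour can only be $y'$.

Hence $y$ is the unique nonneighbour of $z_y$ in $Y$, and distinct bad vertices $y$ give distinct vertices $z_y$. Each $z_y$ is a neighbour of $v$ whose colour is repeated at $v$, and there are at most $2s$ such neighbours. So some $y\in Y$ is not bad. Its single neighbours in $\varphi_y$ form a clique of size at least $k-s$. Removing $v$ from this clique and adding $y$, we obtain the desired clique of centres.
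\end{proof}

\begin{corollary}\label{cor:big}
If there is a near-colouring at $v$, then $v$ lies in a big clique.
\end{corollary}

\begin{proof}
If the single neighbours of $v$ are pairwise adjacent, use Observation \ref{obs:single}. Otherwise use Lemmas \ref{lem:hole} and \ref{lem:centres}.
\end{proof}

\section{Big cliques and clusterings}\label{sec:clusterings}

By Corollary \ref{cor:big}, a minimal admissible graph with no colouring is covered by big cliques. We will divide such a graph into dense parts, and show that the parts can be coloured separately.

If two big cliques in an admissible graph share a vertex, their union lies in its closed neighbourhood, and so has at most $k+s+1$ vertices. This gives:

\begin{observation}\label{obs:diff}
If $K$ and $K'$ are intersecting big cliques in an admissible graph, then $|K\setminus K'|\leq 2s$.
\end{observation}

\subsection{Clusterings}

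A {\em clustering} of an admissible graph $G$ is a partition of $V(G)$ in which every part $X$ has the following properties.
\begin{enumerate}
\item[(C1)] Each vertex of $X$ has at most $2s$ neighbours outside $X$.
\item[(C2)] $\alpha(G[X])\leq 2$ and $|X|\leq k+3s+1$.
\item[(C3)] If $K\subseteq X$ is a big clique and $x\in X$, then $|K\setminus N[x]|\leq 2s$.
\end{enumerate}
A clustering restricts to a clustering of any induced subgraph. Every big clique $K$ lies inside one part, since otherwise some vertex of $K$ would have at least $|K|/2>2s$ neighbours outside its part. Any two big cliques in the same part intersect, since $2(k-s+1)>k+3s+1$.

\begin{proposition}\label{prop:clustering}
Let $\mathcal F$ be a family of big cliques covering the vertices of an admissible graph $G$. Then intersecting is an equivalence relation on $\mathcal F$, and the unions of the equivalence classes form a clustering of $G$.
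\end{proposition}

\begin{proof}
Suppose $K\in\mathcal F$ meets both $K'$ and $K''$ in $\mathcal F$. Since $|K|>4s$, Observation \ref{obs:diff} shows that $K\cap K'\cap K''\neq\emptyset$. So we have an equivalence relation, and the unions of its classes partition $V(G)$. Let $X$ be the union of a class.

Each vertex of $X$ has at least $k-s$ neighbours in $X$, which gives (C1). Any three cliques of the class share a vertex, so any three vertices of $X$ lie in a common closed neighbourhood. Thus $\alpha(G[X])\leq 2$. Now take a clique $K$ of the class. Each vertex of $X\setminus K$ has at least $|K|-2s\geq|K|/2$ neighbours in $K$, while each vertex of $K$ has at most $k+s+1-|K|$ neighbours outside $K$. Counting the edges between $K$ and $X\setminus K$, we find
\[
|X|\leq|K|+2(k+s+1-|K|)\leq k+3s+1.
\]
This proves (C2). It follows that any big clique in $X$ meets every clique of the class, so Observation \ref{obs:diff} gives (C3).
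\end{proof}

A second use of Kempe holes gives much more than (C1).

\begin{lemma}\label{lem:degree}
Let $G$ be an admissible graph with a clustering. If $G$ has no colouring but $G-v$ does, then $v$ has at least $k$ neighbours in its own part.
\end{lemma}

\begin{proof}
Let $X$ be the part containing $v$. By Corollary \ref{cor:big} there is a big clique $K$ containing $v$, and $K\subseteq X$. Take a near-colouring at $v$, and suppose some colour does not appear on $N(v)\cap X$. Note that by (C1), a vertex outside $X$ has at most $2s$ neighbours in $K$.

If this colour appears on two neighbours of $v$, then since $|K|>4s$, some vertex of $K$ is adjacent to neither of them. This gives a claw at $v$. So the colour appears on a single neighbour $u\notin X$. The vertices of $K\setminus\{v\}$ have distinct colours, so at most $s$ of them are not single. As $|K|>3s$, there is a single neighbour $w\in K$ of $v$ that is nonadjacent to $u$.

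By Lemmas \ref{lem:hole} and \ref{lem:centres}, some clique $Q$ of size at least $k-s$ is complete to $\{u,v\}$. Then $Q\cup\{u\}$ and $Q\cup\{v\}$ are intersecting big cliques, so $u\in X$, a contradiction. Hence all $k$ colours appear on $N(v)\cap X$.
\end{proof}

We call a clustering {\em dense} if every vertex has at least $k$ neighbours in its own part. In a dense clustering, every vertex has at most $s$ neighbours outside its part.

\subsection{Combining colourings}

To extend a colouring to one more part $X$, we will colour $G[X]$ by itself and then permute its colours. The danger is a colour that appears next to almost every vertex of $X$, and we rule this out first.

\begin{lemma}\label{lem:stable}
Let $X$ be a part of a dense clustering of an admissible graph, and suppose $X$ is not a clique. If $I$ is a stable set disjoint from $X$, then $|N(I)\cap X|\leq k-s$.
\end{lemma}

\begin{proof}
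Let $T=N(I)\cap X$, and suppose $|T|\geq k-s+1\geq 4s+4$. Each vertex of $I$ has at most $s$ neighbours in $X$. If $x\in X$ had two neighbours in $I$, then since $k>2s$, some neighbour of $x$ in $X$ would be adjacent to neither, giving a claw. So the nonempty sets $N(u)\cap X$ with $u\in I$ partition $T$. For $x\in T$ let $P(x)$ be the set containing $x$, and for $x\in X\setminus T$ let $P(x)=\emptyset$. Then $|P(x)|\leq s$. Since there is no claw at a vertex of $T$,
\begin{equation}\label{eq:path}
\text{if $b\in T$ has nonadjacent neighbours $a,c\in X$, then $b\in P(a)\cup P(c)$.}
\end{equation}

First suppose $T$ is a clique. Extend it to a maximal clique $K$ of $G[X]$, which is big. Since $X$ is not a clique, there are nonadjacent vertices $a\in X\setminus K$ and $c\in K$. By (C3), at most $2s$ vertices of $T$ are nonadjacent to $a$. By (\ref{eq:path}), the others lie in $P(a)\cup P(c)$. So $|T|\leq 4s$, a contradiction.

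We may therefore choose nonadjacent $a,c\in T$. For $x\in\{a,c\}$, let
\[
Q_x=\{x\}\cup\big((N(x)\cap X)\setminus P(x)\big).
\]
By (\ref{eq:path}) this is a clique, and it is big because the clustering is dense. So $Q_a$ and $Q_c$ intersect.

Let $R=T\setminus(P(a)\cup P(c))$, so that $|R|\geq 2s+4$. Each vertex of $R$ is adjacent to at least one of $a$ and $c$ by (C2), and to at most one by (\ref{eq:path}). Thus $R$ is partitioned into $R_a=R\cap N(a)$ and $R_c=R\cap N(c)$, with $R_a\subseteq Q_a\setminus Q_c$ and $R_c\subseteq Q_c\setminus Q_a$. By Observation \ref{obs:diff} each of these sets has at most $2s$ vertices, so neither is empty. We may assume $|R_c|>s$. Choose $t\in R_a$ and $t'\in R_c\setminus P(t)$. These two vertices are nonadjacent, since otherwise $t$ and its neighbours $a$ and $t'$ would violate (\ref{eq:path}).

Now take $z\in Q_a\cap Q_c$. It is adjacent to $a$ and $c$ and lies outside $P(a)\cup P(c)$, so $z\notin T$ by (\ref{eq:path}). It is also adjacent to $t$ and $t'$. We claim that $z$ is complete to $P(a)$. By (C2), any $a'\in P(a)$ has a neighbour $b\in\{t,t'\}$. Since $b$ is not in $P(a')\cup P(z)=P(a)$, it follows from (\ref{eq:path}) that $a'$ and $z$ are adjacent, as claimed.

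So $N[z]$ contains $Q_a\cup P(a)$, and hence contains $N[a]\cap X$. It also contains $R_c$, which is disjoint from $N[a]$. Therefore $|N[z]|\geq(k+1)+(s+1)$, contradicting the bound on the degree of $z$.
\end{proof}

\begin{lemma}\label{lem:combine}
Let $X$ be a part of a dense clustering of an admissible graph $G$. Given colourings of $G[X]$ and $G-X$, we can find a colouring of $G$ in polynomial time.
\end{lemma}

\begin{proof}
We have $|X|\geq k+1$ and $G[X]$ has a colouring, so $X$ is not a clique. By splitting colour classes if necessary, we can partition $X$ into exactly $k$ nonempty stable sets. By (C2) each has one or two vertices, and the number with two vertices is $|X|-k\leq 3s+1$. Say that a colour is {\em forbidden} for one of these sets if it appears on a neighbour of the set in $G-X$. It is enough to assign distinct colours to the $k$ sets so that no set receives a forbidden colour. This is a bipartite matching problem.

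Suppose it has no solution. By Hall's theorem, there are a family $\mathcal S$ of our sets and a set $\Gamma$ of colours with $|\mathcal S|+|\Gamma|\geq k+1$, such that every colour in $\Gamma$ is forbidden for every set in $\mathcal S$. Both $\mathcal S$ and $\Gamma$ are nonempty. If every set in $\mathcal S$ has two vertices, then $|\mathcal S|+|\Gamma|\leq(3s+1)+2s<k+1$. So some set in $\mathcal S$ is a singleton. Then $|\Gamma|\leq s$ and $|\mathcal S|\geq k-s+1$. For any $\gamma\in\Gamma$, the vertices of $G-X$ coloured $\gamma$ now form a stable set with at least $k-s+1$ neighbours in $X$, contradicting Lemma \ref{lem:stable}.
\end{proof}

This is all we need for the existence of the colouring in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:exist}
An admissible graph has a colouring provided that each of its closed neighbourhoods does.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with the least possible number $n$ of vertices. The hypotheses pass to induced subgraphs, so every proper induced subgraph of $G$ has a colouring, and $\chi(G)=k+1$. By Corollary \ref{cor:big} and Proposition \ref{prop:clustering}, $G$ has a clustering. It is dense by Lemma \ref{lem:degree}, and it has only one part by Lemma \ref{lem:combine}. Thus $\alpha(G)\leq 2$ and $n\leq k+3s+1$.

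Since $G$ is not the closed neighbourhood of a vertex, $\overline G$ has no isolated vertex. By Proposition \ref{prop:gallai}, $\overline G$ has at most $n/5$ components, and
\[
k+1\leq\tfrac35n\leq\tfrac35(k+3s+1).
\]
This says that $2k+2\leq 9s$, which is impossible since $k\geq 5s+3$.
\end{proof}

\subsection{An algorithm}

We avoid searching for big cliques directly. Instead we collect them when an attempt to extend a colouring fails.

\begin{proposition}\label{prop:extend}
Given an admissible graph $G$, a vertex $v$ and a colouring of $G-v$, we can find in polynomial time either a colouring of $G$ or a big clique containing $v$. If we are also given a clustering of $G$ in which $v$ has fewer than $k$ neighbours in its own part, then we can find a colouring of $G$ in polynomial time.
\end{proposition}

\begin{proof}
In Section \ref{sec:holes} and Lemma \ref{lem:degree}, the assumption that $G$ has no colouring serves only to exclude colourings that we constructed explicitly. These arise from a near-colouring in which some colour is absent from the neighbourhood of the uncoloured vertex, from the interchange in Lemma \ref{lem:hole}, from the two claims in Lemma \ref{lem:five}, and from the claim in Lemma \ref{lem:centres}. We can recognize each situation and construct the colouring in polynomial time.

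So we follow the proof of Corollary \ref{cor:big}, or of Lemma \ref{lem:degree}, and stop if one of these situations occurs. We pass through Lemma \ref{lem:centres} at most twice. Each pass invokes Lemmas \ref{lem:hole} and \ref{lem:five} at most $k$ times, and on each Kempe hole we check Observation \ref{obs:sees} once per vertex. This takes polynomial time. If we never stop, then every step of the proof is valid, and we reach its conclusion. In the first case this gives an explicit big clique containing $v$. In the second it contradicts the hypothesis on $v$.
\end{proof}

We can now assemble Theorem \ref{thm:main}.

\begin{theorem*}
Let $G$ be a claw-free graph and let $k\geq\frac16(5\Delta(G)+3)$ be an integer. If $G[N[v]]$ is $k$-colourable for every vertex $v$, then $G$ is $k$-colourable, and we can find a $k$-colouring in polynomial time.
\end{theorem*}

\begin{proof}
If $k>\Delta(G)$ we colour greedily. Otherwise let $s=\Delta(G)-k$. Then $k\geq 5s+3$ and $G$ is admissible, so $G$ has a colouring by Theorem \ref{thm:exist}. To find one we maintain a family $\mathcal F$ of big cliques, initially empty, and proceed as follows.
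\begin{enumerate}
\item Let $G_0$ be the subgraph induced by the union of $\mathcal F$, with the clustering given by Proposition \ref{prop:clustering}.
\item While some remaining vertex has fewer than $k$ remaining neighbours in its part, delete it. This leaves a graph $G_1$, possibly empty, with a dense clustering.
\item Colour each part of $G_1$ using a maximum matching in its complement. Combine these colourings one part at a time using Lemma \ref{lem:combine}.
\item Restore the deleted vertices in reverse order, using the second statement of Proposition \ref{prop:extend} for each. This colours $G_0$.
\item Add the vertices outside $G_0$ one at a time, using the first statement of Proposition \ref{prop:extend}. If it ever returns a big clique, add the clique to $\mathcal F$ and go back to Step 1.
\end{enumerate}
In Step 3, the matching gives an optimal colouring of each part by (C2), and this uses at most $k$ colours because $G$ is $k$-colourable. Every step takes polynomial time. Whenever we go back to Step 1, the union of $\mathcal F$ has gained a vertex, so this happens at most $|V(G)|$ times. The algorithm therefore colours $G$ in polynomial time.
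\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ql} and \ref{cor:cf}]
Let $G$ be claw-free with $\chi>\max\{\omega,\frac16(5\Delta+8)\}$. Then $6\chi\geq 5\Delta+9$, so Theorem \ref{thm:main} applies with $k=\chi-1$. It gives a vertex $v$ with $\chi(G[N[v]])=\chi$. If $G$ is quasi-line, then $G[N[v]]$ is the complement of a bipartite graph. By K\H{o}nig's theorem its chromatic number is at most $\omega$, a contradiction. This proves Corollary \ref{cor:ql}.

In general, let $J$ be a minimal induced subgraph of $G[N[v]]$ with chromatic number $\chi$, and let $c$ be the number of components of $\overline J$. Proposition \ref{prop:gallai} gives $2\chi\leq\Delta+1+c$. Since $\chi>\omega$, the graph $J$ is not complete, so some component of $\overline J$ has at least five vertices. As $\overline J$ has no triangle, two of these vertices are adjacent in $J$. Together with one vertex from each other component, they form a clique of size $c+1$. So $c\leq\omega-1$ and $2\chi\leq\Delta+\omega$, which proves Corollary \ref{cor:cf}.
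\end{proof}

\section{Conclusion}\label{sec:conclusion}

The threshold in Theorem \ref{thm:main} cannot be relaxed for any $k\geq 2$. The examples are the usual ones for line graphs, which go back to Catlin \cite{catlin}. Let $n=2k+1$, and replace the $i$th vertex of a 5-cycle by a clique of size $\lfloor in/5\rfloor-\lfloor(i-1)n/5\rfloor$, making consecutive cliques complete to each other. Two consecutive cliques contain $\lfloor 2n/5\rfloor$ or $\lceil 2n/5\rceil$ vertices in total. So the graph is quasi-line with $\omega\leq k$, and its closed neighbourhoods are $k$-colourable. The graph itself is not, since $\alpha=2$. Its maximum degree is $\lceil(6k-2)/5\rceil$, which is the least $\Delta$ for which $k<\frac16(5\Delta+3)$.

Theorem \ref{thm:main} shows that we can decide $k$-colourability in polynomial time for claw-free graphs with $\Delta\leq\frac15(6k-3)$, by solving one matching problem per vertex. For $k=3$ this range cannot be extended unless $\mathrm{P}=\mathrm{NP}$, since line graphs of cubic graphs have maximum degree four \cite{holyer}. For large $k$ it may well extend further, because the examples above have stability number two and their chromatic number is still computed by a matching. It would be interesting to know the ratio of $\Delta$ to $k$ at which colouring claw-free graphs becomes NP-hard.

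\end{document}
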